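# Convergence of the feedback particle filter: a time-uniform Monte Carlo rate, optimality, and the curse of dimensionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The feedback particle filter replaces importance weights by a feedback whose gain solves a Poisson equation. We prove that the $N$-particle algorithm, with the Galerkin gain computed from the particles, converges to the true nonlinear filter. For every smooth model with additive noise on a torus, the error is $O(N^{-1/2})$ uniformly in time. We also prove a central limit theorem and show that its variance is locally minimax among consistent simulation-based ensemble filters. This optimal variance can grow exponentially with the dimension.

## 1. Introduction

Consider the filtering problem
$$dX_t=b(X_t)\,dt+dB_t,\qquad dZ_t=h(X_t)\,dt+dW_t,\qquad X_0\sim\pi_0,\quad Z_0=0, \tag{1}$$
where $B,W$ are independent standard Brownian motions. Let $\pi_t$ be the law of $X_t$ given $Z_{[0,t]}$.

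The feedback particle filter (FPF) of Yang, Mehta and Meyn [1] steers equally weighted particles with gains $\nabla\phi_j$, where
$$-\nabla\cdot(\pi_t\nabla\phi_j)=(h_j-\pi_t(h_j))\,\pi_t. \tag{2}$$
Laugesen, Mehta, Meyn and Raginsky [2] proved that this mean-field model is exact for a static signal. Pathiraja, Reich and Stannat [3] studied the solvability of (2) for dynamic signals.

An actual algorithm does not know $\pi_t$. As described in [2, 4], it replaces $\pi_t$ by the empirical measure of the particles and solves (2) by a Galerkin method. The exactness theorems exclude both approximations. The basic questions are whether this algorithm converges to $\pi_t$, and whether it avoids the curse of dimensionality, as the experiments in [5] suggested.

**Previous results.**

- For linear Gaussian models, time-uniform finite-$N$ bounds are due to Del Moral and Tugaut [6] and to Taghvaei and Mehta [7].
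- Gain approximation errors for a given density are analysed in [8, 9].
- For nonlinear models, Pathiraja and Stannat [10] proved propagation of chaos for the diffusion-map gain. Their result holds at fixed bandwidth, up to a stopping time, and with the Stratonovich correction omitted. The limit is therefore an approximate filter. They list the simultaneous limit to the true filter as open.
- Jorgensen, Baptista, Hoffmann and Marzouk [11] proved propagation of chaos at rate $N^{-1/2}$ for discrete-time transport filters. The horizon is finite, and the limit is the algorithm's own mean-field law, which in general differs from $\pi_t$.

To my knowledge, no earlier theorem shows that a finite-$N$ FPF converges to $\pi_t$ for a general class of nonlinear models, even at a fixed time and without a rate.

This paper answers both questions on the torus, with no convexity, smallness or observability assumption. On $\mathbb R^d$ it gives consistency of a truncated algorithm, without a rate. Time discretization is not treated, nor is the spectral gap of $\pi_t$ on unbounded domains.

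## 2. The algorithm and the results

Let $\mathbb T=(\mathbb R/2\pi\mathbb Z)^d$, with normalized Lebesgue measure. The value of the period plays no role. Assume that $b:\mathbb T\to\mathbb R^d$ and $h:\mathbb T\to\mathbb R^n$ are smooth, and that $\pi_0$ has a smooth positive density.

We write $u(f)$ for the action of a distribution $u$ on $f$. With $\langle k\rangle=(1+|k|^2)^{1/2}$ and $J=(1-\Delta)^{1/2}$, put
$$\|u\|_a=\|J^au\|_{L^2},\qquad |u|_a=\sum_k\langle k\rangle^a|\hat u(k)|,\qquad r=\lfloor d/2\rfloor+3,\qquad s=r+3.$$
Let $V_m$ be the real trigonometric polynomials with frequencies $|k|\le m$, let $V_m^0$ be those of mean zero, and let $P_m$ be the Fourier projection onto $V_m$.

For a probability measure $\mu$, the **Galerkin gain** [4] is $K_j=\nabla\phi_j$, where $\phi_j\in V_m^0$ solves
$$\mu(\nabla\phi_j\cdot\nabla f)=\mu\big((h_j-\mu(h_j))f\big)\qquad\text{for all }f\in V_m. \tag{3}$$
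This linear system is uniquely solvable when
$$\lambda(\mu):=\min_{0\ne f\in V_m^0}\mu(|\nabla f|^2)/\|\nabla f\|_0^2>0.$$

To define the algorithm for all time, we turn the feedback down when the system is ill-conditioned or the gain is large. Given a threshold $\Lambda$, set
$$S(\mu)=\lambda(\mu)^{-1}+\sum_j|K_j|_s,\qquad \theta(\mu)=\min\{1,(2-S(\mu)/\Lambda)^+\},$$
with $\theta=0$ if $\lambda=0$. The particles solve the Itô equations
$$\begin{aligned}dX^i={}&b(X^i)\,dt+dB^i+\theta\sum_jK_j(X^i)\Big(dZ^j-\frac\theta2\big(h_j(X^i)+\mu_t(h_j)\big)dt\Big)\\&+\frac{\theta^2}2\sum_j(K_j\cdot\nabla)K_j(X^i)\,dt.\end{aligned}\tag{4}$$
Here $\theta$ and $K_j$ are evaluated at $\mu_t=N^{-1}\sum_{i\le N}\delta_{X_t^i}$. The Brownian motions $B^i$, the initial configuration and $(X,Z)$ are independent. The coefficients are Lipschitz on $\mathbb T^N$, so there is a unique global strong solution. With $\theta\equiv1$, (4) is the algorithm of [4] in the Fourier basis.

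Fix $\beta\in(0,\frac12)$ and $\kappa\in(0,\kappa_d]$, where $\kappa_d>0$ depends only on $d$ and is chosen in the proof. Set
$$m=\lceil N^{\beta/(6s+1)}\rceil,\qquad \Lambda=m^\kappa,\qquad p=2-2\beta.$$
Thus $p$ can be any number in $(1,2)$. The exponents are not optimized. Unless stated otherwise, the $X_0^i$ are i.i.d. with law $\pi_0$. Constants $C$ do not depend on $N$ or on time.

**Theorem 1 (convergence).**

**(a)** We have
$$\sup_{t\ge0}\big(\mathbb E\|\mu_t-\pi_t\|_{-s}^p\big)^{1/p}\le CN^{-1/2}.$$
For arbitrary initial positions, the same bound holds for all $t\ge C\log N$.

**(b)** For every $T$,
$$\mathbb P\big(\theta(\mu_t)<1\text{ for some }t\le T\big)\le C(1+T)N^{\beta-1}.$$
Outside this event, the unmodified algorithm is well defined on $[0,T]$ and coincides with (4).

**(c)** Let $\bar X^i$ solve (4) with $\theta=1$, with $\pi_t$ in place of $\mu_t$, with the exact gain (2), and with the same $X^i_0,B^i$. For fixed $i$ and $T$, $X^i\to\bar X^i$ uniformly on $[0,T]$ in probability. Given $Z$, the $\bar X_t^i$ are i.i.d. with law $\pi_t$.

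For the next results, fix $t>0$ and a smooth nonconstant $f$. Let $U_{u,t}$ be the Kallianpur–Striebel operator, given by (6) below with $\vartheta=1$. Put $\bar f=f-\pi_t(f)$ and
$$g_u=\frac{U_{u,t}\bar f}{\pi_u(U_{u,t}1)},\qquad \Sigma=\pi_0(g_0^2)+\int_0^t\pi_u(|\nabla g_u|^2)\,du.$$
Since $g_t=\bar f$, continuity gives $\Sigma>0$.

**Theorem 2 (central limit theorem).** The conditional law of $\sqrt N(\mu_t(f)-\pi_t(f))$ given $Z$ converges weakly, in probability, to $\mathcal N(0,\Sigma)$.

So the rate in Theorem 1 is sharp. The two terms of $\Sigma$ come from the initial sample and from the noises $B^i$. There is no resampling term and no asymptotic bias.

To compare algorithms, fix the observation path $Z=z$. An **ensemble filter** consists of an estimate $\hat f_N$ and particles
$$X^i=Y^i+\mathsf C^i,\qquad Y^i_u=X_0^i+\int_0^ub(X_v^i)\,dv+B_u^i.$$
The controls $\mathsf C^i$ are non-anticipating functionals of $Y=(Y^1,\dots,Y^N)$, and $\hat f_N$ is a functional of $Y_{[0,t]}$. These functionals may use $h$, $z$ and independent randomness, but they are the same for every $(\pi_0,b)$. Thus the signal model is accessed only by simulation.

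Any well-posed FPF whose gain is computed from the particles has this form for almost every $z$, because its equations are driven by $(Y,Z)$. Call an ensemble filter *consistent* if, for the model $(\pi_0,b)$, its empirical measure converges weakly in probability to $\pi_u$ for each $u\le t$.

Let $\pi_t^a$ be the filter for the prior $(1+ag_0)\pi_0$ and the time-dependent drift $b+a\nabla g_u$. This prior is normalized because $\pi_0(g_0)=0$. For a bounded, continuous, nondecreasing loss $\ell\ge0$, define
$$\operatorname{Risk}_N(a)=\mathbb E_{a/\sqrt N}\,\ell\big(\sqrt N\,|\hat f_N-\pi_t^{a/\sqrt N}(f)|\big),$$
where the subscript indicates which model is simulated.

**Theorem 3 (optimality).** Let $\xi\sim\mathcal N(0,1)$. Every consistent ensemble filter satisfies
$$\sup_{\mathcal A\subset\mathbb R\text{ finite}}\ \liminf_{N\to\infty}\ \max_{a\in\mathcal A}\operatorname{Risk}_N(a)\ \ge\ \mathbb E\,\ell(\sqrt\Sigma\,|\xi|).$$
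For (4) with $\hat f_N=\mu_t(f)$, $\operatorname{Risk}_N(a)$ converges to the right side for every $a$, in probability with respect to $z$.

**Theorem 4 (curse of dimensionality).** Take $d$ independent copies of a model on the circle with nonconstant $h$, and let $f$ be a fixed smooth nonconstant function of $x_1$. Let $I$ be the mutual information between $X_0$ and $Z_{[0,t]}$ in one copy. Then $I>0$, and for almost every sequence of observation paths:

**(a)** $\liminf_{d\to\infty}d^{-1}\log\Sigma\ge I$.

**(b)** For each $0<c<I$ there are $\delta>0$, independent of $d$, and smooth priors $\pi_0'$ with $\frac12\le\pi_0'/\pi_0\le\frac32$, with the following property. Every ensemble filter with $N\le e^{cd}$ has error at least $\delta$, with probability at least $\frac12-o(1)$, under one of the priors $\pi_0,\pi_0'$.

The prior $\pi_0'$ is not a product. Theorem 4 therefore leaves room for methods that exploit known structure, such as localization [12]. It shows that removing the weights is not enough.

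Finally, suppose (1) is posed on $\mathbb R^d$, with smooth $b,h$, a non-explosive signal and a smooth positive prior. Choose smooth models on the tori $[-L,L)^d$ whose coefficients agree with $b,h$ on $[-L/2,L/2]^d$, and whose positive priors tend to $\pi_0$ in total variation. Run (4) on such a torus, using the original observations.

**Corollary 5.** There is a sequence $L_N\to\infty$ for which $\mathbb E|\mu_t(f)-\pi_t(f)|\to0$ for every $t$ and every bounded continuous $f$.

**Idea of the proof.** The Lipschitz bounds for the gain grow with $m$, which obstructs the usual coupling argument. We instead view $\mu_t$ as a solution of the filtering equation forced by the Galerkin residual. In an energy estimate, the residual produces two terms of the same order as the dissipation, and neither is small. If the energy is weighted by the reciprocal of the filtering density, Galerkin orthogonality makes their leading parts cancel. This is identity (15).

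## 3. Preliminaries

Peetre's inequality $\langle k\rangle^a\le C\langle k-l\rangle^{|a|}\langle l\rangle^a$ and the mean value theorem give
$$|\langle k\rangle^a-\langle l\rangle^a|\le C\langle k-l\rangle^{|a-1|+1}\langle l\rangle^{a-1}.$$
By Young's convolution inequality,
$$\|gu\|_a\le C|g|_{|a|}\|u\|_a,\qquad \|[J^a,g]u\|_0\le C|g|_{|a-1|+1}\|u\|_{a-1}. \tag{5}$$
Probability measures are bounded in $\|\cdot\|_{2-r}$, because $r-2>d/2$.

Write
$$\mathcal L=\tfrac12\Delta+b\cdot\nabla,\qquad D_\rho\psi=-\nabla\cdot(\rho\nabla\psi),\qquad H_j(\nu)=(h_j-\nu(h_j))\nu.$$

**Lemma 6.** Let $\rho$ be a smooth positive probability density and $a$ an integer. For $\psi\in V_m^0$,
$$\|\psi\|_{a+1}\le C\big(\|1/\rho\|_\infty+|\rho|_{|a|}\big)^c\,\|P_mD_\rho\psi\|_{a-1},$$
where $C,c$ depend only on $a,d$. The same bound holds, without $P_m$, for every smooth mean-zero $\psi$.

*Proof.* For $a\ge0$, pairing $u=P_mD_\rho\psi$ with $J^{2a}\psi\in V_m^0$ gives
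$$u(J^{2a}\psi)=\int\rho|\nabla J^a\psi|^2+\int[J^a,\rho]\nabla\psi\cdot\nabla J^a\psi.$$
Hence
$$\|\psi\|_{a+1}\le C\|1/\rho\|_\infty\big(\|u\|_{a-1}+|\rho|_a\|\psi\|_a\big),$$
and the last term is absent for $a=0$. Induct on $a$. Negative $a$ follow by duality, since $(P_mD_\rho)^{-1}$ is symmetric on $V_m^0$ and $J$ preserves $V_m^0$. The proof without $P_m$ is identical. ∎

Let $(\mathcal F_t)$ be the filtration generated by all initial conditions and Brownian motions. Let $\vartheta$ be progressively measurable with values in $[0,1]$. On an auxiliary space with expectation $\tilde{\mathbb E}$, let $\xi$ be a copy of the signal started from $x$ at time $a$. Define
$$U^\vartheta_{a,t}f(x)=\tilde{\mathbb E}\Big[f(\xi_t)\exp\Big(\int_a^t\vartheta_u h(\xi_u)\cdot dZ_u-\frac12\int_a^t\vartheta_u^2|h(\xi_u)|^2du\Big)\Big] \tag{6}$$
and $(\Phi^\vartheta_{a,t}\nu)(f)=\nu(U^\vartheta_{a,t}f)/\nu(U^\vartheta_{a,t}1)$.

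The Markov property makes $\Phi^\vartheta$ a flow. By Itô's formula and stochastic Fubini, $\nu_t=\Phi^\vartheta_{a,t}\nu$ solves
$$d\nu_t=\mathcal L^*\nu_t\,dt+\vartheta_t\sum_jH_j(\nu_t)\big(dZ^j-\vartheta_t\nu_t(h_j)\,dt\big). \tag{7}$$
The Kallianpur–Striebel formula says that $\pi_t=\Phi^1_{0,t}\pi_0$ [13].

**Lemma 7.** The following bounds hold with constants independent of $\vartheta$.

(i) For $\rho_t=\Phi^\vartheta_{0,t}\pi_0$ and all $k,q\ge1$,
$$\sup_T\mathbb E\sup_{T\le t\le T+1}\big(\|\rho_t\|_{C^k}+\|1/\rho_t\|_\infty\big)^q\le C_{k,q}.$$

(ii) There is $\gamma\in(0,\frac14]$ such that, for $\mathcal F_a$-measurable probability measures $\nu,\nu'$ and integers $l\ge0$,
$$\mathbb E\big[\|\Phi^\vartheta_{a,a+l}\nu-\Phi^\vartheta_{a,a+l}\nu'\|_{-s}^2\,\big|\,\mathcal F_a\big]\le Ce^{-8\gamma l}\|\nu-\nu'\|_{-s}^2.$$

*Proof.* Let $\delta=t-a\le1$ and lift to $\mathbb R^d$. Remove the drift by Girsanov's theorem and condition on the increment $y$ of $\xi$. With $\mathcal N_\delta$ the Gaussian density of covariance $\delta\,\mathrm{Id}$,
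$$U^\vartheta_{a,t}f(x)=\int\mathcal N_\delta(y)G(x,y)f(x+y)\,dy,\qquad G=\tilde{\mathbb E}e^{\mathcal Y}.$$
Here $\mathcal Y$ is the exponent in (6) plus $\int b(\xi)\cdot d\xi-\frac12\int|b(\xi)|^2du$. It is evaluated along $\xi_u=x+(u-a)y/\delta+\hat B_u$, where $\hat B$ is a Brownian bridge.

The bridge has drift $-\hat B_u/(t-u)$. The variable $\Omega=\int_a^t|\hat B_u|(t-u)^{-1}du$ has sub-Gaussian norm at most $C\int_a^t(t-u)^{-1/2}du\le C$. Now $\mathcal Y$, and each of its derivatives in $(x,y)$, is a stochastic integral with bounded bracket plus a term bounded by $C(1+|y|+\Omega)$. Hölder's and Jensen's inequalities therefore give
$$\mathbb E\big[|\partial^\alpha G(x,y)|^q+G(x,y)^{-q}\,\big|\,\mathcal F_a\big]\le C_{\alpha,q}e^{C_{\alpha,q}|y|}.$$

For $\delta=1$, the kernel $Q(x,x')$ of $U^\vartheta_{a,a+1}$ on $\mathbb T^2$ is a constant times the sum of $\mathcal N_1(y)G(x,y)$ over $y\equiv x'-x$. Thus $Q$ and its derivatives have bounded conditional moments at each point. So does $1/Q$, as we see by keeping one term of the sum, and then so do its derivatives, by Hölder's inequality. Sobolev embedding gives
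$$\mathbb E\big[\|Q\|_{C^k}^q+\|1/Q\|_\infty^q\,\big|\,\mathcal F_a\big]\le C_{k,q}. \tag{8}$$

*(i)* Since $\rho_t=\Phi^\vartheta_{t-1,t}\rho_{t-1}$, (8) gives the moment bounds at each fixed $t\ge1$. For $t\le1$, apply the same reasoning to the unnormalized density
$$x'\mapsto\int\mathcal N_t(y)G(x'-y,y)\pi_0(x'-y)\,dy,$$
using Jensen's inequality for its reciprocal.

By (7), the Itô coefficients of $\rho$ and $1/\rho$ are polynomials in $1/\rho$ and derivatives of $\rho$, with uniformly smooth coefficients. The fixed-time bounds and the Burkholder–Davis–Gundy inequality in Sobolev spaces then give the supremum over $[T,T+1]$. For $1/\rho$, first stop when $\min\rho\le\varepsilon$; the resulting bound is independent of $\varepsilon$.

*(ii)* Following Atar and Zeitouni [14], use Hilbert's metric $\operatorname{osc}\log(\rho/\rho')$. On probability densities it dominates total variation, and hence $\|\cdot\|_{-s}$, up to constants.

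Let $Q_k$ be the kernel of the $k$th unit step, and put $\Theta_k=\|Q_k\|_{C^s}\|1/Q_k\|_\infty$. After the first step the Hilbert distance is at most $C\Theta_1\|\nu-\nu'\|_{-s}$. Birkhoff's theorem [15] says that a kernel with $\max Q/\min Q\le\Theta$ contracts this metric by the factor $(\Theta-1)/(\Theta+1)$. By (8) and concavity, the conditional mean of each later factor, and hence of its square, is at most a fixed number less than one. Successive conditioning proves (ii). ∎

## 4. Proof of Theorem 1

We may assume that $N$ is large. Take $\vartheta_t=\theta_t:=\theta(\mu_t)$ and put $\rho_t=\Phi^\theta_{0,t}\pi_0$. We first compare $\mu$ with $\rho$, and then show that $\theta=1$ with high probability. For now the initial positions are arbitrary.

In this section $F\lesssim G$ means $F\le C\Lambda^cG$, where $c$ depends only on $d$. The symbol $O(\cdot)$ has the same meaning. Only finitely many exponents $c$ occur, and we choose $\kappa_d\le\frac12$ so that $\Lambda^c\le m$ for all of them.

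### Step 1. The equation for the empirical measure

When $\theta>0$, define
$$\mathcal T_ju=-\nabla\cdot(K_ju),\qquad R_j=\mathcal T_j\mu-H_j(\mu).$$
When $\theta=0$, set $\mathcal T_j=0$ and $R_j=0$. Equation (3) and the definition of $\theta$ give
$$P_mR_j=0,\qquad |K_j|_s\le2\Lambda\ \text{ when }\theta>0. \tag{9}$$

Let $M_t(f)=N^{-1}\sum_i\int_0^t\nabla f(X^i)\cdot dB^i$. By Itô's formula,
$$d\mu=\mathcal L^*\mu\,dt+dM+\sum_j\Big[\theta\mathcal T_j\mu\,dZ^j+\frac{\theta^2}2\mathcal T_j\big(\mathcal T_j\mu-(h_j+\mu(h_j))\mu\big)dt\Big].$$
The inner expression equals $R_j-2\mu(h_j)\mu$. Hence
$$d\mu=\mathcal L^*\mu\,dt+dM+\sum_j\Big[\theta(H_j(\mu)+R_j)\big(dZ^j-\theta\mu(h_j)dt\big)+\frac{\theta^2}2\mathcal T_jR_j\,dt\Big]. \tag{10}$$

Suppose $\nu$ solves (7) with $\vartheta=\theta$. Subtracting, and substituting $dZ=h(X)dt+dW$, we find that $e=\mu-\nu$ satisfies, in $H^{-r}$,
$$de=\Big(\mathcal L^*e+\frac{\theta^2}2\sum_j\mathcal T_jR_j+F\Big)dt+\theta\sum_j(R_j+E_j)\,dW^j+dM. \tag{11}$$
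Here $E_j=H_j(\mu)-H_j(\nu)$ and, for $a\in\{r,s\}$,
$$\|E_j\|_{-a}\le C\|e\|_{-a},\qquad \|F\|_{-a}\le C\Big(\|e\|_{-a}+\sum_j\|R_j\|_{-a}\Big).$$
The quadratic variation of $M$ in either space grows at rate at most $C/N$.

### Step 2. The residual

From now on $e=\mu-\rho$. Let $\phi_j^*$ be the mean-zero solution of $D_\rho\phi_j^*=H_j(\rho)$. Put
$$\tau_j=D_\rho(1-P_m)\phi_j^*,\qquad \Xi=\|1/\rho\|_\infty+|\rho|_s+\sum_j|\nabla\phi_j^*|_s.$$
Call a time *good* if $\Xi\le\Lambda/4$ and $\|\tau_j\|_0\le1/N$ for all $j$, and *bad* otherwise.

By Lemmas 6 and 7(i), the suprema of $\Xi$ and of $m^k\|\tau_j\|_0$ over unit intervals have bounded moments of every order, for every $k$. Both $m$ and $\Lambda$ grow as positive powers of $N$. Markov's inequality gives
$$\mathbb P\big([T,T+1]\text{ contains a bad time}\big)\le CN^{-2}. \tag{12}$$

Set
$$\mathsf x=\|e\|_{-r}+1/N,\qquad \mathsf y=\|e\|_{1-r}+1/N.$$
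Consider a good time with $\theta>0$, and let $\psi_j=\phi_j-P_m\phi_j^*\in V_m^0$. Since $\mathcal T_j\rho=D_\rho\phi_j$,
$$R_j=\mathcal T_je+D_\rho\psi_j-E_j-\tau_j. \tag{13}$$
Apply $P_m$ to (13), and use (9), (5) and Lemma 6 with $a=-r$ and $a=1-r$. This bounds $\psi_j$. Substituting back into (13) bounds $R_j$:
$$\|\psi_j\|_{1-r}+\|R_j\|_{-r-1}\lesssim\mathsf x,\qquad \|\psi_j\|_{2-r}+\|R_j\|_{-r}\lesssim\mathsf y. \tag{14}$$

### Step 3. The weighted energy estimate

Put
$$A=J^{-r},\qquad v=Ae,\qquad w=1/\rho,\qquad \mathcal E=\int wv^2.$$
By (7), $dw=w'dt+\sum_jw_j\,dW^j$, where $\|w\|_{C^1}$, $\|w'\|_\infty$ and $\|w_j\|_\infty$ are at most $C\Xi^3$. Itô's formula shows that $\mathcal E$ has drift
$$\mathcal D=2\int wv\,A\mathcal L^*e+\theta^2\sum_j\mathcal I_j+\mathcal O,$$
where
$$\mathcal I_j=\int w\big[(AR_j)^2+v\,A\mathcal T_jR_j\big]$$
and
$$\begin{aligned}\mathcal O={}&\int\big(w'v^2+2wv\,AF\big)+N^{-2}\sum_i\int w|A\nabla\delta_{X^i}|^2\\&+\sum_j\int\big[2\theta w_jv\,A(R_j+E_j)+\theta^2w\,(2AR_j+AE_j)AE_j\big].\end{aligned}$$

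Suppose the time is good. By (14), $|\mathcal O|\lesssim\mathsf{xy}+1/N$. Integration by parts and $w\ge1/\Lambda$ give
$$2\int wv\,A\mathcal L^*e=-\int w|\nabla v|^2+O(\mathsf{xy})\le-\frac{\mathsf y^2}{2\Lambda}+O(\mathsf{xy}).$$

It remains to treat $\mathcal I_j$ when $\theta>0$. We drop the index $j$. By (5) and (14), $\|[A,K]R\|_0\lesssim\mathsf x$. Hence
$$\int wv\,A\mathcal TR=\int\nabla(wv)\cdot A(KR)=\int w\,(K\cdot\nabla v)\,AR+O(\mathsf{xy}).$$

Next, in (13) write
$$\mathcal Te=-K\cdot\nabla e-(\nabla\cdot K)e,\qquad D_\rho\psi=-\rho\Delta\psi-\nabla\rho\cdot\nabla\psi.$$
Commuting $A$ past $K$ and $\rho$ by (5) gives
$$\|AR+K\cdot\nabla v+\rho A\Delta\psi\|_0\lesssim\mathsf x+\|\psi\|_{1-r}\lesssim\mathsf x.$$
Since $w\rho=1$, these estimates yield
$$\mathcal I=\int w\,AR\,(AR+K\cdot\nabla v)+O(\mathsf{xy})=-R(A^2\Delta\psi)+O(\mathsf{xy})=O(\mathsf{xy}). \tag{15}$$
The last equality holds because $A^2\Delta\psi\in V_m$ and $P_mR=0$.

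Also $\mathcal E\lesssim\mathsf{xy}$. Thus, at good times,
$$\mathcal D+\mathcal E\le-\frac{\mathsf y^2}{2\Lambda}+O(\mathsf{xy}+1/N).$$
Interpolation gives $\mathsf x\le\mathsf y^{3/4}(\|e\|_{-s}+1/N)^{1/4}$. By Young's inequality, $O(\mathsf{xy})$ is absorbed by the negative term at a cost $O(\|e\|_{-s}^2+1/N)$.

At bad times we use the bounds $\|e\|_{2-r}\le C$, $\|R_j\|_{1-r}\le C\Lambda$ and $\|\mathcal T_jR_j\|_{-r}\le C\Lambda^2$, which always hold. They give $\mathcal E+|\mathcal D|\lesssim\Xi^3$. They also show that the local martingale part of $\mathcal E$ is a true martingale. Altogether,
$$\mathcal D_t+\mathcal E_t\lesssim\|e_t\|_{-s}^2+1/N+\Xi_t^3\mathbf 1_{\{t\text{ bad}\}}. \tag{16}$$
By (12) and Cauchy–Schwarz, the last term has mean at most $C/N$.

### Step 4. Closing the estimate uniformly in time

Define
$$\omega_t=N^{-1/2}+e^{-\gamma t}\big(\mathbb E\|e_0\|_{-r}^2\big)^{1/2},\qquad \zeta=1+\sup_{t\ge0}\frac{(\mathbb E\|e_t\|_{-s}^2)^{1/2}}{\omega_t}.$$
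Then $\zeta$ is finite, and $\omega_u\le e^{\gamma(t-u)}\omega_t$ for $u\le t$. Integrating (16) gives
$$\mathbb E\mathcal E_t\lesssim\zeta^2\omega_t^2. \tag{17}$$

At good times $\|e\|_{-r}^2\le\Lambda\mathcal E$. So (12), (14) and (17) give $\mathbb E\|R_j\|_{-r-1}^2\lesssim\zeta^2\omega_t^2$. Since $P_mR_j=0$, we have $\|R_j\|_{1-s}\le m^{-1}\|R_j\|_{-r-1}$. Consequently
$$\mathbb E\big[\|R_j\|_{-s}^2+\|\mathcal T_jR_j\|_{-s}^2\big]\le C\Lambda^cm^{-2}\zeta^2\omega_t^2\le Cm^{-1}\zeta^2\omega_t^2. \tag{18}$$

We now use the telescoping argument of Del Moral and Guionnet [16]. Given $t>0$, choose $0=t_0<t_1<\dots<t_l=t$, with $t_1\le1$ and all later gaps equal to one. Set
$$\nu_1=\Phi^\theta_{0,t_1}\pi_0,\qquad \nu_k=\Phi^\theta_{t_{k-1},t_k}\mu_{t_{k-1}}\quad(k\ge2).$$

On each interval, apply Itô's formula in $H^{-s}$ to (11), with the corresponding solution of (7). Since $\langle u,\mathcal L^*u\rangle_{-s}\le C\|u\|_{-s}^2$, Gronwall's lemma and (18) give
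$$\mathbb E\|\mu_{t_k}-\nu_k\|_{-s}^2\le C(1+\zeta^2/m)\,\omega_{t_k}^2. \tag{19}$$
The Gronwall constant does not involve $\Lambda$, because $R_j$ and $\mathcal T_jR_j$ are treated as forcing terms.

The flow property gives
$$\mu_t-\rho_t=\sum_{k=1}^l\big(\Phi^\theta_{t_k,t}\mu_{t_k}-\Phi^\theta_{t_k,t}\nu_k\big). \tag{20}$$
By Lemma 7(ii) and (19),
$$(\mathbb E\|e_t\|_{-s}^2)^{1/2}\le C(1+\zeta/\sqrt m)\sum_ke^{-4\gamma(t-t_k)}\omega_{t_k}\le C(1+\zeta/\sqrt m)\,\omega_t.$$
Thus $\zeta\le C(1+\zeta/\sqrt m)$. For large $N$ we conclude that $\zeta\le C$.

### Step 5. The feedback is rarely turned down

We claim that $\theta_t=1$ at every good time at which $\|e_t\|_{-r}\le m^{-3s}$.

If $f\in V_m$, then $|\nabla f|^2\in V_{2m}$. Hence
$$\lambda(\mu)\ge\min\rho-\|P_{2m}e\|_\infty\ge\Xi^{-1}-Cm^{r+d/2-3s}\ge(2\Xi)^{-1}.$$
So (3) is solvable. Testing it with $\psi_j=\phi_j-P_m\phi_j^*$ gives
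$$\mu(|\nabla\psi_j|^2)=(E_j+\tau_j)(\psi_j)-e(\nabla P_m\phi_j^*\cdot\nabla\psi_j)\le C\Lambda m^{r-3s}\|\nabla\psi_j\|_0,$$
where we used $1/N\le Cm^{-3s}$. It follows that
$$|\nabla\psi_j|_s\le Cm^{s+d/2}\|\nabla\psi_j\|_0\le C\Lambda^2m^{r+d/2-2s}\le C/m. \tag{21}$$
Thus $S(\mu)\le3\Xi+C/m\le\Lambda$, which proves the claim.

On $[T,T+1]$, replace the drift $\mathcal D$ of $\mathcal E$ by $\mathcal D^+$. The result is a nonnegative submartingale that dominates $\mathcal E$. By (16) and (17), its final mean is $\lesssim\omega_T^2$. Doob's inequality at level $m^{-6s}/\Lambda$, together with (12), gives
$$\mathbb P\big(\text{some }t\in[T,T+1]\text{ is bad or has }\|e_t\|_{-r}>m^{-3s}\big)\le Cm^{6s+1}\omega_T^2\le CN^\beta\omega_T^2. \tag{22}$$
For i.i.d. initial positions, $\omega_T^2\le C/N$. A union bound proves (b).

### Step 6. Conclusion

On the event that $\theta=1$ throughout $[t_{k-1},t_k]$, the flows $\Phi^\theta$ and $\Phi^1$ agree on that interval. Define $\nu_k'$ as $\nu_k$ was defined, but with $\Phi^1$. By (19), (22) and boundedness,
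$$\big(\mathbb E\|\mu_{t_k}-\nu_k'\|_{-s}^p\big)^{1/p}\le C\omega_{t_k}+C(N^\beta\omega_{t_k}^2)^{1/p}.$$
Now use (20) with $\Phi^1$, and apply Lemma 7(ii) with conditional Jensen's inequality. This gives
$$\big(\mathbb E\|\mu_t-\pi_t\|_{-s}^p\big)^{1/p}\le C\omega_t+C(N^\beta\omega_t^2)^{1/p}.$$
We have $\omega_t\le CN^{-1/2}$ for all $t$ in the i.i.d. case, and for $t\ge(2\gamma)^{-1}\log N$ in general. Since $(1-\beta)/p=\frac12$, this proves (a).

For (c), note that with probability tending to one, $\theta=1$, $\rho=\pi$, and (21) holds throughout $[0,T]$. By (21) and (22), the coefficients of (4) converge to those of $\bar X^i$, uniformly on $[0,T]\times\mathbb T$ and in probability.

By Lemmas 6 and 7, the limiting coefficients have an almost surely finite Lipschitz bound on $[0,T]$. Stop when their Lipschitz constant exceeds a fixed level, apply Gronwall's lemma, and then let the level grow. This proves $X^i\to\bar X^i$.

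The $\bar X^i$ are conditionally i.i.d. by construction. Exchangeability gives, for smooth $f$,
$$\mathbb E[f(\bar X_t^1)\mid Z]=\lim_N\mathbb E[\mu_t(f)\mid Z]=\pi_t(f).\qquad∎$$

## 5. Proof of Theorem 2

We use the classical robust form of the filter [13, 17]. Put $\chi_u=\exp(-h\cdot Z_u+\frac12|h|^2u)$. Then $U_{u,t}\bar f=\chi_u\eta_u$, where
$$\partial_u\eta_u+\chi_u^{-1}\mathcal L(\chi_u\eta_u)=0,\qquad \eta_t=\bar f/\chi_t. \tag{23}$$
The coefficients are continuous in time and smooth in space, so $\eta\in C^1([0,t];C^k)$ for every $k$. This construction defines $U$, $\pi$ and $\Sigma$ for every continuous observation path.

Let $d\Gamma=\Gamma\mu(h)\cdot dZ$ with $\Gamma_0=1$, and put $\sigma=\Gamma\mu$. By Theorem 1, $\Gamma_u$ converges uniformly on $[0,t]$, in probability, to $\bar\Gamma_u=\pi_0(U_{0,u}1)$.

Define a remainder $\mathcal R$ by $\mathcal R_0=0$ and
$$d(\chi\sigma)=\chi\mathcal L^*\sigma\,du+\chi\Gamma\,dM+d\mathcal R.$$
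As long as $\theta=1$, Itô's formula and (10) give
$$d\mathcal R=\chi\Gamma\sum_j\Big[R_j\,dZ^j+\big(\tfrac12\mathcal T_jR_j-h_jR_j\big)du\Big].$$
By (18), $R_j$ and $\mathcal T_jR_j$ have mean square at most $C/(mN)$ in $H^{-s}$. Localizing $\Gamma$ and $\chi$, and using Theorem 1(b), we obtain
$$\sup_{u\le t}\|\mathcal R_u\|_{-s}=o_{\mathbb P}(N^{-1/2}).$$

Enlarge the filtration by the whole path $(X,Z)$. The $B^i$ remain Brownian motions, and $\eta$ becomes known at time zero. The process $\chi\sigma-\mathcal R$ is a semimartingale in this filtration, since its differential contains only $du$ and $dB^i$. By (23),
$$d\big[(\chi\sigma-\mathcal R)(\eta)\big]=\Gamma\,dM(\chi\eta)-\mathcal R(\partial_u\eta)\,du.$$
Therefore
$$\Gamma_t\mu_t(\bar f)=\mu_0(U_{0,t}\bar f)+\frac1N\sum_i\int_0^t\Gamma_u\nabla U_{u,t}\bar f(X_u^i)\cdot dB_u^i+o_{\mathbb P}(N^{-1/2}).$$

Replacing $\Gamma_u$ by $\bar\Gamma_u$ changes the martingale by one with bracket $o_{\mathbb P}(1/N)$. Since $\bar\Gamma_t/\bar\Gamma_u=\pi_u(U_{u,t}1)$,
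$$\sqrt N(\mu_t(f)-\pi_t(f))=\Psi_N+o_{\mathbb P}(1), \tag{24}$$
where
$$\Psi_N=\frac1{\sqrt N}\sum_i\Big[g_0(X_0^i)+\int_0^t\nabla g_u(X_u^i)\cdot dB_u^i\Big].$$

Given $Z$, the terms $g_0(X_0^i)$ are bounded, centred and i.i.d. The martingale part has bracket $\int_0^t\mu_u(|\nabla g_u|^2)du$. This bracket is bounded given $Z$ and converges in probability to $\int_0^t\pi_u(|\nabla g_u|^2)du$.

The exponential martingale then shows that the characteristic function of the martingale part, given $Z$ and the initial positions, converges in probability to the Gaussian one. The ordinary central limit theorem for the initial terms completes the proof. ∎

## 6. Optimality and dimension

### Proof of Theorem 3

By Girsanov's theorem, the log-likelihood ratio of $Y$ under the parameter $a/\sqrt N$, relative to the parameter $0$, is
$$\sum_i\log\Big(1+\frac{a\,g_0(X_0^i)}{\sqrt N}\Big)+\frac a{\sqrt N}\sum_i\int_0^t\nabla g_u(X^i_u)\cdot dB_u^i-\frac{a^2}2\int_0^t\mu_u(|\nabla g_u|^2)\,du.$$
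For a consistent filter this equals $a\Psi_N-a^2\Sigma/2+o_{\mathbb P}(1)$. The last argument of Section 5 gives $\Psi_N\Rightarrow\mathcal N(0,\Sigma)$. So the experiment is locally asymptotically normal with information $\Sigma$.

Let $U^a$ be the operator for the perturbed drift. Duhamel's formula for (23) gives
$$\pi_0^a(U^a_{0,t}\bar f)=a\,\pi_0(g_0U_{0,t}\bar f)+a\int_0^t\pi_0^a\big(U^a_{0,u}(\nabla g_u\cdot\nabla U_{u,t}\bar f)\big)\,du.$$
Dividing by $\pi_0^a(U_{0,t}^a1)$ yields $\pi_t^a(f)=\pi_t(f)+a\Sigma+o(a)$.

The Hájek–Le Cam theorem [18, Theorem 3.11.5] applies to a locally asymptotically normal experiment with information $\Sigma$ and a target with derivative $D$. It bounds the local minimax risk below by the risk of an $\mathcal N(0,D^2/\Sigma)$ error. Here $D=\Sigma$, which proves the inequality.

For the filter (4), every subsequence has a further subsequence along which (24) and the likelihood expansion hold conditionally on $Z=z$, for almost every $z$. By contiguity and Le Cam's third lemma, under the parameter $a/\sqrt N$ the left side of (24) converges in law to $\mathcal N(a\Sigma,\Sigma)$. Subtracting $\sqrt N(\pi_t^{a/\sqrt N}(f)-\pi_t(f))\to a\Sigma$ proves the second assertion. ∎

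### Proof of Theorem 4

Suppose $I=0$. Then $\mathbb E[Z_u\mid X_0]$ is constant for every $u\le t$. Differentiating at $u=0$ shows that $h$ is constant, a contradiction.

For the $j$th copy, let $l_j=U_{0,t}1/\pi_0(U_{0,t}1)$. This is the density, relative to the prior, of the conditional law of its initial state. Thus $I=\mathbb E\,\pi_0(l_j\log l_j)$, which is finite by (6). The product structure gives
$$g_0(x)=g(x_1)\Pi(x),\qquad \Pi(x)=\prod_{j=2}^dl_j(x_j),$$
where $g$ is the function $g_0$ of the first copy.

We have $g\not\equiv0$. Indeed, by backward uniqueness for parabolic equations [19], a solution of (23) that vanishes at $u=0$ also vanishes at $u=t$.

*(a)* We have $\Sigma\ge\pi_0(g^2)\prod_{j\ge2}\pi_0(l_j^2)$. Jensen's inequality gives $\log\pi_0(l_j^2)\ge\pi_0(l_j\log l_j)$. The strong law of large numbers proves (a).

*(b)* The argument is related to the importance-sampling threshold of Chatterjee and Diaconis [20]. Choose $c<c'<I$. Let $\iota:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
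$$\varphi=\iota(\log\Pi-c'd),\qquad \pi_0'=\Big(1+\frac{g(x_1)\varphi(x)}{2\|g\|_\infty}\Big)\pi_0.$$
This is a probability density, because $\pi_0(g)=0$ and $\varphi$ does not depend on $x_1$.

Markov's inequality gives $\pi_0(\varphi)\le e^{-c'd}$. So the laws of the output under the two priors differ in total variation by at most $Ne^{-c'd}\to0$.

For the true initial state, the strong law gives $d^{-1}\log\Pi(X_0)\to I$. Conditional dominated convergence then gives
$$\pi_0(\varphi\Pi)=\mathbb E[\varphi(X_0)\mid Z_{[0,t]}]\to1\quad\text{almost surely}.$$
Hence the two filters satisfy
$$\pi_t'(f)-\pi_t(f)=\frac{\pi_0'(g\Pi)}{\pi_0'(l_1\Pi)}\ge\frac{\pi_0(g^2)}{3\|g\|_\infty}\,(1-o(1)).$$
Take $\delta=\pi_0(g^2)/(7\|g\|_\infty)$. For large $d$, no output is within $\delta$ of both values. The two error probabilities therefore sum to at least $1-o(1)$. ∎

## 7. Proof of Corollary 5

Couple the original model and the torus model until the signal leaves $[-L/2,L/2]^d$. By non-explosion, their joint signal–observation laws on $[0,T]$ differ in total variation by some $\varepsilon_L(T)\to0$.

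The mean total variation distance between the two conditional laws of $X_t$ is then at most $2\varepsilon_L(T)$. The algorithm is the same functional of the observations and its own randomness in both models. For $f\in C_c^\infty$ and large $L$, Theorem 1 therefore gives
$$\sup_{t\le T}\mathbb E|\mu_t(f)-\pi_t(f)|\le C\varepsilon_L(T)\|f\|_\infty+C_L\|f\|_{C^s}N^{-1/2}.$$
Choose $L_N\to\infty$ so slowly that $C_{L_N}N^{-1/2}\to0$. Since $\mu_t$ and $\pi_t$ are probability measures, the convergence extends to all bounded continuous $f$. ∎
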